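\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\FR{\mathcal{R}}
\def\m{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ev}{ev}

\title{Minimal indices determine the order of a two-dimensional system up to a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The minimal realization problem asks for the smallest linear pencil $A$ such that a given rational matrix can be written as $G=D+CA^{-1}B$ with $B,C,D$ constant. We study it for matrices of any size in two variables. Let $\tau$ be the least sum of row degrees of a left matrix fraction description of $G$, and let $\sigma$ be the least sum of column degrees of a right one. We prove that, over an infinite field, the smallest size of $A$ lies between $(\tau+\sigma)/4$ and $6(\tau+\sigma)$. A realization at most $18$ times larger than the smallest one can be computed with polynomially many field operations. Up to further constant factors, the same holds for the Roesser and Fornasini--Marchesini models at every base point outside a curve. Both bounds cannot be replaced by an easily computed exact formula unless polynomial systems are easy to solve: over every field, deciding whether a realization of a given size exists is equivalent to deciding whether a system of polynomial equations has a solution, and in particular it is NP-hard. Finally, the estimate by $\tau+\sigma$ fails in three variables.
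\end{abstract}

\section{Introduction}

In linear systems theory, a rational matrix $G$ is represented as the Schur complement $D+CA^{-1}B$ in a polynomial system matrix
\begin{equation}\label{eq:system}
P=\begin{bmatrix} -A & B\\ C & D\end{bmatrix}.
\end{equation}
One may call $P$ minimal because its blocks are coprime, or because its order is as small as possible. In one variable, the work of Kalman \cite{Kalman} and Rosenbrock \cite{Rosenbrock} shows that the two notions agree. Coprime system matrices display the poles and zeros of $G$, and the least order of a proper $G$ is its McMillan degree. Forney \cite{Forney} identified this degree with the least sum of row degrees of a matrix fraction description, which can be found by linear algebra.

In several variables the two notions separate. The first was recently studied by Noferini \cite{Noferini}, following \cite{DNZ}. He proved that Rosenbrock's Theorem for coprime system matrices holds exactly over Pr\"ufer domains, and hence fails over $\F[x,y]$. Moreover, coprime system matrices need not exist. For a scalar $G$, coprimality forces $\det(A)$ and $\det(A)G$ to generate the unit ideal \cite[Section 4.3]{Noferini}, and this is impossible for $G=x/y$.

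The second notion always makes sense, and leads to the \emph{minimal realization problem}. This problem goes back to the introduction of two-dimensional state-space models by Roesser \cite{Roesser} and by Fornasini and Marchesini \cite{FM}. Kung, L\'evy, Morf and Kailath \cite{KLMK} realized a scalar function of bidegree $(k,l)$ with $k+2l$ states, which is within a factor of two of the optimum; see also \cite{Eising,Sontag}. For matrices there are many constructions and order reduction procedures, for example \cite{Cheng,Zhao}. Small pencils are also sought in the multivariate Loewner framework \cite{AGP} and in polynomial rootfinding \cite{BDDHP}. To our knowledge, however, no method for general bivariate matrices was known to come within a constant factor of the least order, no computable invariant was known to determine that order up to a constant factor, and the complexity of the exact problem was open.

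We address these three questions. We attach to a bivariate rational matrix two lists of minimal indices, left and right, with sums $\tau$ and $\sigma$. In one variable both sums equal the McMillan degree. In two variables their ratio can be arbitrarily large. Our main results are the following.
\begin{itemize}
\item Theorem \ref{thm:main} states that, over an infinite field, the least order satisfies
\[ \tfrac14(\tau+\sigma)\leq \ord(G)\leq 6(\tau+\sigma). \]
The constants do not depend on the size, the degree or the singularities of $G$. Corollary \ref{cor:algorithm} derives a polynomial algorithm with approximation ratio $18$, and Corollary \ref{cor:causal} treats the Roesser and Fornasini--Marchesini models at a generic base point.
\item Theorem \ref{thm:kronecker}, which gives the lower bound, is a bivariate version of Kronecker's bound on minimal indices. The nullspace of a pencil of full row rank $q$ has a polynomial basis whose degrees add up to at most $2q$. The constant $2$ is sharp.
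\item Theorem \ref{thm:hard} states that computing the least order exactly is as hard as solving arbitrary polynomial systems over the base field. It also shows that the least order is not additive under direct sums.
\item Example \ref{ex:three} and Proposition \ref{prop:log} mark the limits of Theorem \ref{thm:main}. It fails in three variables. It also fails, by at least a logarithmic factor, if causality is required at a prescribed point. We do not determine the least causal order at such exceptional points.
\end{itemize}

Several ingredients have antecedents. Sums of degrees are used as a measure of complexity for two-dimensional convolutional codes \cite{CNPP}, and a different extension of Forney's indices appears in \cite{Lomadze}. The proof of Theorem \ref{thm:kronecker} was suggested by the positivity arguments of Eisenbud and Schreyer \cite{ES}, although it does not use their results. Its statement was suggested by the factor $2$ between spanning trees and Steiner trees \cite{GP}. The upper bound starts from the Horner schemes of \cite{KLMK}. The new difficulty there is to treat rows and columns of very different degrees without paying the largest degree for each of them. Theorem \ref{thm:hard} draws on the link between factorizations and invariant subspaces \cite{BGKV}, and on encodings of equations by rank conditions \cite{BFS,Reineke}. A completeness result for a different problem, positive realization in one variable, is in \cite{Liu}.

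Section \ref{sec:prel} fixes the models and recalls the univariate facts that we need. Section \ref{sec:indices} develops minimal indices in two variables. Section \ref{sec:order} proves the results on the least order, together with examples and open questions.

\section{Preliminaries}\label{sec:prel}

Throughout, $\F$ is a field, $\FR=\F[x,y]$, $\K=\F(x,y)$ and $\m=\langle x,y\rangle$. We assume that $\F$ is infinite, except in this section and in Section \ref{sec:hard}. The degree of a polynomial is its total degree, and the degree of a vector or matrix is the largest degree of an entry. Empty blocks are allowed.

\begin{definition}\label{def:realization}
A \emph{realization of order $p$} of $G\in\K^{m\times n}$ is a system matrix \eqref{eq:system} such that $B,C,D$ are constant, $A\in\FR^{p\times p}$ has degree at most $1$, $\det(A)\neq0$, and $G=D+CA^{-1}B$. The least order of a realization is denoted by $\ord(G)$.
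\end{definition}

These are often called descriptor realizations. Clearly $\ord(G)$ is unchanged by transposition and by translation of the variables. Moreover, $\ord(D+UGV)\leq\ord(G)$ for constant $D,U,V$, with equality if $U,V$ are invertible.

\begin{definition}
Let $G$ be defined at $z=(x_0,y_0)\in\F^2$. A \emph{Fornasini--Marchesini realization at $z$}, of order $p$, is an identity
\[ G(x_0+x,y_0+y)=D+C(I_p-xA_1-yA_2)^{-1}(xB_1+yB_2) \]
with constant coefficients. A \emph{Roesser realization at $z$}, of order $p$, is an identity
\[ G(x_0+x,y_0+y)=D+C(I_p-ZA)^{-1}ZB,\qquad Z=xI_{p_1}\oplus yI_{p-p_1}, \]
with $A,B,C,D$ constant. The least orders are denoted by $\ord^{\rm FM}_z(G)$ and $\ord^{\rm R}_z(G)$.
\end{definition}

\begin{lemma}\label{lem:models}
Let $G$ be defined at $z$.
\begin{enumerate}
\item $\ord(G)\leq3\ord_z^{\rm FM}(G)$ and $\ord_z^{\rm FM}(G)\leq\ord_z^{\rm R}(G)\leq2\ord_z^{\rm FM}(G)$.
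\item If $G=D+CA^{-1}B$, where $C,D$ are constant, $A\in\FR^{p\times p}$ and $B$ have degree at most $1$, and $\det A(z)\neq0$, then $\ord_z^{\rm FM}(G)\leq p$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $z=0$. A Fornasini--Marchesini realization has state equation $\xi=x(A_1\xi+B_1u)+y(A_2\xi+B_2u)$. It involves at most $\min\{2p,n\}$ independent constant combinations of the entries of the input $u$. Adjoining these to the state gives a realization as in Definition \ref{def:realization}. Taking instead the two summands of $\xi$ as the new state gives a Roesser realization of order $2p$. Every Roesser realization is a Fornasini--Marchesini realization, so item 1 follows.

For item 2, multiply $A$ and $B$ on the left by $A(0)^{-1}$. Then $A=I-\widehat A$ and $B=B_0+\widehat B$, where $\widehat A,\widehat B$ are matrices of linear forms, and
$G=(D+CB_0)+C(I-\widehat A)^{-1}(\widehat AB_0+\widehat B)$.
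\end{proof}

We will apply the following classical theorem over the field $\F(y)$.

\begin{theorem}\cite{Kalman,Rosenbrock}\label{thm:kalman}
Let $\widetilde A,\widetilde B,\widetilde C$ be a controllable and observable triple over a field $\mathbb E$, with $\widetilde A$ of size $p\times p$, and let $G=\widetilde C(xI-\widetilde A)^{-1}\widetilde B$.
\begin{enumerate}
\item If $G=D+CA^{-1}B$ with $A,B,C,D$ over $\mathbb E[x]$, then $\deg\det(A)\geq p$.
\item If $G=C(xI_p-A')^{-1}B$ with $A',B,C$ over $\mathbb E$, then there is an invertible $\Theta\in\mathbb E^{p\times p}$ with $A'=\Theta^{-1}\widetilde A\Theta$, $B=\Theta^{-1}\widetilde B$ and $C=\widetilde C\Theta$.
\end{enumerate}
\end{theorem}

\section{Minimal indices in two variables}\label{sec:indices}

\begin{definition}
Let $\mathcal V\subseteq\K^\ell$ be a subspace of dimension $r$. Let $\rho(k)$ be the dimension over $\K$ of the span of the polynomial vectors in $\mathcal V$ of degree at most $k$. The \emph{minimal indices} $d_1\leq\dots\leq d_r$ of $\mathcal V$ are defined by $\rho(k)=\#\{i\mid d_i\leq k\}$ for all $k\geq0$.
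\end{definition}

Choosing vectors greedily, in order of degree, gives a polynomial basis of $\mathcal V$ with degrees $d_1,\dots,d_r$. No polynomial basis has a smaller sum of degrees, and
\begin{equation}\label{eq:layer}
\sum_{i=1}^r d_i=\sum_{k\geq0}(r-\rho(k)).
\end{equation}
Here a basis is a basis over $\K$. It need not generate the module $\mathcal V\cap\FR^\ell$.

\begin{definition}[Left and right indices]
A \emph{left relation} of $G\in\K^{m\times n}$ is a row vector $\begin{bmatrix}a&b\end{bmatrix}$ with $aG=b$. The \emph{left indices} $t_1,\dots,t_m$ of $G$ are the minimal indices of the space of left relations. The \emph{right indices} $s_1,\dots,s_n$ are the left indices of $G^T$. We put
\[ \tau=\sum_i t_i,\qquad \sigma=\sum_j s_j, \]
and we let $m_+$ and $n_+$ be the numbers of positive left and right indices.
\end{definition}

Thus $\tau$ is the least sum of row degrees of a polynomial matrix $\begin{bmatrix}L&N\end{bmatrix}$ with $G=L^{-1}N$. Likewise, $\sigma$ is the least sum of column degrees of a right fraction. The indices are unchanged by translation of the variables, and by $G\mapsto D+UGV$ with $D,U,V$ constant and $U,V$ invertible.

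\begin{lemma}\label{lem:basic}
Let $G\in\K^{m\times n}$.
\begin{enumerate}
\item The indices of $G$ are unchanged by extension of $\F$, and the indices of a direct sum are those of its summands.
\item There are constant matrices $D,U,V$ and an $m_+\times n_+$ submatrix $G'$ of $G$ such that $G=D+UG'V$. The indices of $G'$ are the positive indices of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
The relations of degree at most $k$ are the solutions of a linear system over $\F$. A relation of a direct sum splits into relations of the summands of no larger degree. This proves item 1.

If a left index is zero, then some row of $G$ is a constant combination of the others plus a constant row. Delete that row. Up to a constant change of coordinates, this removes from the space of left relations a direct summand spanned by a coordinate vector. So one zero left index disappears, and the others are unchanged. From each right relation it removes an entry that is a constant combination of the other entries, so the right indices are unchanged. Repeating this on rows and columns proves item 2.
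\end{proof}

In one variable, the right minimal indices of a pencil of rank $q$ add up to at most $q$. In two variables, counting coefficients only shows that at most $2q/(k+2)$ of the indices exceed $k$. Summing this estimate in \eqref{eq:layer} loses a logarithm. To avoid the loss, we compare consecutive degrees by means of an auxiliary module.

For $k\geq1$, define
\[ \varphi_k:\FR^{k+1}\to\FR^k,\qquad \varphi_k(v_0,\dots,v_k)=(xv_i-yv_{i-1})_{i=1}^k,\qquad \Omega_k=\FR^k/\varphi_k(\FR^{k+1}). \]
If $\varphi_k(v)=0$, then $x^iv_i=y^iv_0$ for all $i$, so $x^k$ divides $v_0$. Hence $\varphi_k$ is injective on tuples of degree less than $k$. The module $\Omega_k$ is graded and generated in degree $0$. For $0\leq j\leq k$, its component of degree $j$ has dimension $k(j+1)-(k+1)j=k-j$. Therefore
\begin{equation}\label{eq:omega}
\m^k\Omega_k=0,\qquad \dim_\F\Omega_k=\frac{k(k+1)}2,\qquad \dim_\F\m\Omega_k=\frac{k(k+1)}2-k.
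\end{equation}
In particular, $\Omega_k$ is a module over the local ring $\FR_\m$.

We also apply $\varphi_k$ to tuples of vectors in $\FR^p$, one coordinate at a time, and we let $\theta_k:(\FR^p)^k\to\Omega_k^p$ be the corresponding quotient map. For a fixed vector $b\in\FR_\m^p$, write $b\,\Omega_k=\{(b_1\omega,\dots,b_p\omega)\mid\omega\in\Omega_k\}$.

\begin{lemma}\label{lem:telescope}
Let $\Pi\in\FR^{q\times p}$ have degree at most $1$ and rank $q$, and let $r=p-q$. Let $\mathcal P_k$ be the $\F$-space of vectors $v\in\FR^p$ with $\Pi v=0$ and $\deg v\leq k$, and let $f(k)=\dim_\F\mathcal P_k$, with $f(-1)=0$. Put $e_k=\dim_\F\theta_k(\mathcal P_{k-1}^k)$. Then
\begin{equation}\label{eq:ek}
e_k=kf(k-1)-(k+1)f(k-2),
\end{equation}
and for every $\ell\geq1$
\begin{equation}\label{eq:telescope}
\sum_{k=1}^\ell\left(\frac r2-\frac{e_k}{k(k+1)}\right)\leq q.
\end{equation}
\end{lemma}
\begin{proof}
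Suppose that $w\in\mathcal P_{k-1}^k$ and $\theta_k(w)=0$. Since $\varphi_k$ is homogeneous of degree $1$, we have $w=\varphi_k(v)$ for a tuple $v$ of degree at most $k-2$. Then $\varphi_k(\Pi v)=\Pi w=0$. As $\Pi v$ has degree less than $k$, we obtain $\Pi v=0$. So the kernel of $\theta_k$ on $\mathcal P_{k-1}^k$ is $\varphi_k(\mathcal P_{k-2}^{k+1})$, which has dimension $(k+1)f(k-2)$. This proves \eqref{eq:ek}.

Dividing \eqref{eq:ek} by $k(k+1)$ gives a telescoping sum,
\[ \sum_{k=1}^\ell\frac{e_k}{k(k+1)}=\frac{f(\ell-1)}{\ell+1}. \]
Counting unknowns and equations gives $f(\ell-1)\geq p\binom{\ell+1}2-q\binom{\ell+2}2$. Hence the last quotient is at least $r\ell/2-q$.
\end{proof}

\begin{theorem}\label{thm:kronecker}
Let $\Pi\in\FR^{q\times p}$ have degree at most $1$ and rank $q$. Then the minimal indices of its right nullspace add up to at most $2q$.
\end{theorem}
\begin{proof}
Fix $k\geq1$, put $\rho=\rho(k-1)$, and choose $b^{(1)},\dots,b^{(\rho)}\in\mathcal P_{k-1}$ linearly independent over $\K$. The matrix with these columns has a nonzero $\rho\times\rho$ minor. By \eqref{eq:ek}, the number $e_k$ is unchanged by translation of the variables. We may therefore assume that this minor does not vanish at the origin.

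By Cramer's rule, every vector in $\mathcal P_{k-1}$ is then an $\FR_\m$-linear combination of the $b^{(i)}$. Hence $\theta_k(\mathcal P_{k-1}^k)\subseteq\sum_i b^{(i)}\Omega_k$, and \eqref{eq:omega} gives
\begin{equation}\label{eq:ekbound}
e_k\leq\rho(k-1)\,\frac{k(k+1)}2 .
\end{equation}
Substituting in \eqref{eq:telescope} yields $\sum_{k=1}^\ell(r-\rho(k-1))\leq2q$ for every $\ell$. We conclude by \eqref{eq:layer}.
\end{proof}

The nullspace of $\begin{bmatrix}1&x&y\end{bmatrix}$ has minimal indices $1,1$. Direct sums of copies of this pencil attain the bound for every $q$.

\section{The order of a bivariate rational matrix}\label{sec:order}

\subsection{The least order up to a constant factor}

We first construct a realization from a left and a right fraction used together.

\begin{proposition}\label{prop:construction}
Let $G=L^{-1}N=SE^{-1}\in\K^{m\times n}$, where $L,N,S,E$ are polynomial. Suppose that row $i$ of $L$ and of $N$ has degree at most $t_i$, and that column $j$ of $E$ and of $S$ has degree at most $s_j$. Then $G$ has a realization of order at most $4\sum_it_i+5\sum_js_j+m+n$.
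\end{proposition}
\begin{proof}
We normalize the fractions, split the product $LGE$ into three parts, and evaluate these parts with few multiplications by variables.

\medskip\noindent\emph{Normalization.}
Translate the variables so that $L(0)$ and $E(0)$ are invertible. Replace $G,L,N,E,S$ by
\[ L(0)GE(0),\quad LL(0)^{-1},\quad NE(0),\quad E(0)^{-1}E,\quad L(0)S. \]
This preserves the hypotheses and the least order, and makes $L(0)=I$ and $E(0)=I$. Introduce
\[ \lambda=1/x,\qquad\mu=y/x,\qquad\Lambda_t=\diag(\lambda^{t_i}),\qquad\Lambda_s=\diag(\lambda^{s_j}), \]
and replace $L,N,E,S$ by $\Lambda_tL,\Lambda_tN,E\Lambda_s,S\Lambda_s$. Since $\lambda^tx^ay^b=\lambda^{t-a-b}\mu^b$, the new matrices are polynomial in $\lambda,\mu$ and obey the same degree bounds. From now on, degrees refer to $\lambda,\mu$. Row $i$ of $L-\Lambda_t$ has $\lambda$-degree less than $t_i$, and column $j$ of $E-\Lambda_s$ has $\lambda$-degree less than $s_j$.

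Next we arrange that \emph{column} $i'$ of $L$ has $\lambda$-degree at most $t_{i'}$, for every $i'$. Suppose that row $i$ of $L$ contains a term $c(\mu)\lambda^a$ in column $i'$ with $a>t_{i'}$. Choose such a term with $a$ maximal. Then $a<t_i$ and $\deg c\leq t_i-a$. Subtract $c(\mu)\lambda^{a-t_{i'}}$ times row $i'$ of $\begin{bmatrix}L&N\end{bmatrix}$ from row $i$. The degree of row $i$ remains at most $t_i$. In $L$, the chosen term disappears, and the only other terms that change have $\lambda$-degree less than $a$. So the process terminates and preserves all the previous properties. Column operations on $E$ and $S$ ensure in the same way that \emph{row} $j$ of $E$ has $\lambda$-degree at most $s_j$.

Now expand, with coefficients that are polynomial matrices in $\mu$ alone,
\[ L=\sum_{a\geq0}\lambda^aL_a,\quad E=\sum_{a\geq0}\lambda^aE_a,\quad \Lambda_t^{-1}N=\sum_{c\geq0}\lambda^{-c}N_c,\quad S\Lambda_s^{-1}=\sum_{c\geq0}\lambda^{-c}S_c . \]
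These coefficients have the following properties.
\begin{itemize}
\item[(a)] Row $i$ of each $L_a$ and $N_c$ has degree at most $t_i$. Column $j$ of each $E_a$ and $S_c$ has degree at most $s_j$.
\item[(b)] Column $i$ of $L_a$ is zero if $a>t_i$. Row $j$ of $E_a$ is zero if $a>s_j$.
\end{itemize}

\medskip\noindent\emph{Splitting.}
Put $M=LGE=LS=NE$. Its $(i,j)$ entry has degree at most $t_i+s_j$. Let $[\,\cdot\,]_+$ denote the operation of discarding negative powers of $\lambda$, and define
\[ M_1=[M\Lambda_s^{-1}]_+\Lambda_s,\qquad M_2=\Lambda_t[\Lambda_t^{-1}M]_+,\qquad M_0=M-M_1-M_2 . \]
In position $(i,j)$, the matrix $M_1$ collects the terms of $M$ of $\lambda$-degree at least $s_j$, and $M_2$ collects those of $\lambda$-degree at least $t_i$. Hence every monomial $\lambda^a\mu^b$ in the $(i,j)$ entry of $M_0$ satisfies
\begin{equation}\label{eq:support}
a+b\leq t_i+s_j,\qquad\text{and either}\quad a<\min\{t_i,s_j\}\quad\text{or}\quad a\geq\max\{t_i,s_j\}.
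\end{equation}

\medskip\noindent\emph{Evaluation.}
Let $\eta$ and $w$ be vectors of $n$ and $m$ unknowns. We compute $E\eta$ and $Lw-M\eta$ using $\F$-linear combinations, which we do not count, and multiplications of a single quantity by $\lambda$ or $\mu$.
\begin{enumerate}
\item For each $j$ and $0\leq k\leq s_j$, compute
\[ \lambda^k\eta_j,\qquad\mu^k\eta_j,\qquad\mu^k\lambda^{s_j}\eta_j,\qquad\lambda^k\mu^{s_j}\eta_j . \]
This takes $4\sum s_j$ multiplications. By (a), the entries of all the vectors $E_a\eta$ and $S_c\Lambda_s\eta$ are $\F$-linear combinations of these quantities.

\item Put $h_c=[\lambda^{-c}E]_+\eta$ for $c\geq0$. Then $h_c=\lambda h_{c+1}+E_c\eta$, and $(h_c)_j=0$ for $c>s_j$ by (b). So all the $h_c$ are obtained with $\sum s_j$ multiplications. We have $h_0=E\eta$, and $M=NE$ gives
\begin{equation}\label{eq:M2}
M_2\eta=\Lambda_t\sum_cN_ch_c .
\end{equation}

\item Put $g_a=\lambda^aw-[\lambda^aS\Lambda_s^{-1}]_+\Lambda_s\eta$ for $a\geq0$. Then
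\[ g_0=w-S_0\Lambda_s\eta,\qquad g_{a+1}=\lambda g_a-S_{a+1}\Lambda_s\eta . \]
Compute $(g_a)_i$ for $a\leq t_i$ only. This takes $\sum t_i$ multiplications. The identity $M=LS$ gives
\begin{equation}\label{eq:M1}
Lw-M_1\eta=\sum_aL_ag_a ,
\end{equation}
and by (b) the right-hand side involves only entries that have been computed.

\item We claim that, for each $i$,
\begin{equation}\label{eq:horner}
(Lw-M\eta)_i=\sum_{k=0}^{t_i}\left(\mu^k\alpha_k+\lambda^k\beta_k+\lambda^{t_i}\mu^k\gamma_k\right),
\end{equation}
where $\alpha_k,\beta_k,\gamma_k$ are $\F$-linear combinations of quantities from steps 1--3. By (a), the contributions of \eqref{eq:M1} and \eqref{eq:M2} are of the first and third kind. By \eqref{eq:support}, each monomial $\lambda^a\mu^b\eta_j$ in $(M_0\eta)_i$ can be written as
\[
\begin{cases}
\lambda^{a-s_j}\cdot(\mu^b\lambda^{s_j}\eta_j)&\text{if }a\geq\max\{t_i,s_j\},\\
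\lambda^a\cdot(\mu^b\eta_j)&\text{if }a<\min\{t_i,s_j\}\text{ and }b\leq s_j,\\
\mu^{b-s_j}\cdot(\lambda^a\mu^{s_j}\eta_j)&\text{if }a<\min\{t_i,s_j\}\text{ and }b>s_j.
\end{cases}
\]
In each case the outer exponent lies between $0$ and $t_i$, and the bracket was computed in step 1. This proves the claim.

Evaluate $\sum_k\mu^k\gamma_k$ by Horner's rule and add it to $\beta_{t_i}$. Then evaluate the other two sums in \eqref{eq:horner} by Horner's rule. For all rows together, this takes $3\sum t_i$ multiplications.
\end{enumerate}

\medskip\noindent\emph{The realization.}
We have used $q\leq4\sum t_i+5\sum s_j$ multiplications. Let $\zeta_1,\dots,\zeta_q$ be new unknowns standing for their results. The $k$-th multiplication is expressed by one of the equations
\[ x\zeta_k=\omega_k,\qquad x\zeta_k=y\,\omega_k, \]
where $\omega_k$ is an $\F$-linear form in $\eta,w,\zeta_1,\dots,\zeta_{k-1}$. Append the $n+m$ equations $E\eta=u$ and $Lw-M\eta=0$, with their left-hand sides written as $\F$-linear forms in $\xi=(\eta,w,\zeta)$. We obtain a square system $A\xi=Bu$ of size $q+m+n$, where $A$ has degree at most $1$ in $x,y$ and $B$ is constant.

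The first $q$ equations determine $\zeta$ from $\eta$ and $w$. The remaining ones then have the unique solution $\eta=E^{-1}u$, $w=L^{-1}ME^{-1}u=Gu$. Thus $A$ is nonsingular, and $G=CA^{-1}B$ where $C$ selects $w$ from $\xi$.
\end{proof}

\begin{theorem}[Order and minimal indices]\label{thm:main}
Let $\F$ be an infinite field and $G\in\F(x,y)^{m\times n}$. Then
\begin{equation}\label{eq:main}
\tfrac12\max\{\tau+m_+,\ \sigma+n_+\}\ \leq\ \ord(G)\ \leq\ 4\tau+5\sigma+m_++n_+ .
\end{equation}
In particular, $\frac14(\tau+\sigma)\leq\ord(G)\leq6(\tau+\sigma)$, and the right-hand side of \eqref{eq:main} is at most $18\ord(G)$.
\end{theorem}
\begin{proof}
The upper bound follows by applying Proposition \ref{prop:construction} to the submatrix $G'$ of Lemma \ref{lem:basic}.

For the lower bound, take a realization of order $p$ and let $r=\rank C$. After constant changes of basis in the state and output spaces, we may assume that
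\[ C=\begin{bmatrix}I_r&0\\0&0\end{bmatrix},\qquad A=\begin{bmatrix}A'&A''\end{bmatrix},\qquad A''\in\FR^{p\times(p-r)}. \]
The last $m-r$ rows of $G$ are constant. They give $m-r$ left relations of degree zero, so $m_+\leq r$.

The matrix $\Pi=(A'')^T$ has rank $p-r$. By Theorem \ref{thm:kronecker}, its nullspace has a polynomial basis $v_1,\dots,v_r$ with $\sum\deg v_i\leq2(p-r)$. Let $a_i=\begin{bmatrix}v_i^TA'&0\end{bmatrix}\in\FR^{1\times m}$. Then $a_iC=v_i^TA$, and therefore
\begin{equation}\label{eq:relation}
a_iG=a_iD+v_i^TB .
\end{equation}
This is a left relation of degree at most $\deg v_i+1$. The $a_i$ are linearly independent because $A$ is nonsingular. Together with the $m-r$ constant relations, we have a basis of the space of left relations. Hence
\[ \tau\leq2(p-r)+r\leq2p-m_+ . \]
Transposition gives $\sigma\leq2p-n_+$.

The last assertions follow from $m_+\leq\tau$, $n_+\leq\sigma$ and
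$4\tau+5\sigma+m_++n_+\leq4(\tau+m_+)+5(\sigma+n_+)$.
\end{proof}

\subsection{Consequences and examples}

For the algorithm, each entry of $G$ is given by the dense lists of coefficients of a numerator and a denominator. We assume that distinct elements of $\F$ can be listed.

\begin{corollary}\label{cor:algorithm}
The indices of $G$, and a realization of $G$ of order at most $18\ord(G)$, can be computed with polynomially many field operations.
\end{corollary}
\begin{proof}
Let $\Delta$ be the sum of the degrees of all the given numerators and denominators. Clearing denominators shows that every index is at most $\Delta$. For each $k\leq\Delta$, the relations of degree at most $k$ form the nullspace of a linear system over $\F$ of polynomial size.

The minors of a matrix of such relations have degree at most $(m+n)\Delta$. So linear independence over $\K$ can be tested by evaluation on a square grid with $(m+n)\Delta+1$ points per side. The greedy procedure therefore finds the indices and fractions attaining them. The same grid contains a point where $\det(L)\det(E)\neq0$. The remaining steps in Lemma \ref{lem:basic} and Proposition \ref{prop:construction} consist of polynomially many operations on polynomials of degree at most $2\Delta$.
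\end{proof}

\begin{corollary}\label{cor:sums}
For any number of bivariate rational matrices $G_1,\dots,G_\ell$,
\[ \frac1{18}\sum_{i=1}^\ell\ord(G_i)\leq\ord(G_1\oplus\dots\oplus G_\ell)\leq\sum_{i=1}^\ell\ord(G_i). \]
Moreover, extending the base field reduces $\ord(G)$ by a factor of at most $18$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:basic}, the right-hand side of \eqref{eq:main} is additive under direct sums and is unchanged by field extension.
\end{proof}

The McMillan degree of $G$ along a line, and the number of entries that are linearly independent modulo constants, both give lower bounds for $\ord(G)$. The next example shows that they can be far from the truth, and that both $\tau$ and $\sigma$ are needed in Theorem \ref{thm:main}.

\begin{example}
Let $k\geq2$, and let $G$ be the column with entries $x^{ik}y^{jk}$, where $0\leq i,j<k$ and $(i,j)\neq(0,0)$. There is no nonzero left relation of degree less than $k$, because the monomials that it would involve are all distinct. Each entry is $x^k$ or $y^k$ times an earlier entry or $1$, so all the left indices equal $k$. Thus $\tau=k(k^2-1)$, whereas $\sigma=2k(k-1)$. The two bounds just mentioned are $O(k^2)$, but $\ord(G)$ grows like $k^3$. Transposing $G$ exchanges the roles of $\tau$ and $\sigma$.
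\end{example}

\begin{example}\label{ex:three}
Theorem \ref{thm:main} fails in three variables. A polynomial of degree $k$ in $\C[x_1,x_2,x_3]$ has $\tau=\sigma=k$. Such polynomials depend on $\binom{k+3}3$ parameters, while scalar realizations of order $p$ depend on $4p^2+2p+1$ parameters. Hence a general polynomial of degree $k$ needs order at least a constant times $k^{3/2}$. Similar counts appear in \cite{BDDHP}.
\end{example}

\subsection{Causal realizations}

\begin{corollary}\label{cor:causal}
For every $G\in\K^{m\times n}$ there is a nonzero $\delta\in\FR$ such that, whenever $\delta(z)\neq0$,
\[ \frac{\tau+\sigma}{12}\leq\ord_z^{\rm FM}(G)\leq6(\tau+\sigma),\qquad \frac{\tau+\sigma}{12}\leq\ord_z^{\rm R}(G)\leq12(\tau+\sigma). \]
The polynomial $\delta$, and realizations within these bounds, can be computed with polynomially many field operations. The lower bounds hold at every point where $G$ is defined.
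\end{corollary}
\begin{proof}
Take $\delta=\det(A)$ for the realization of Corollary \ref{cor:algorithm}, and combine Theorem \ref{thm:main} with Lemma \ref{lem:models}.
\end{proof}

Some base points must be excluded, even if $G$ is polynomial. The example below is modelled on the gap between rectilinear Steiner trees and arborescences \cite{RSHS}.

\begin{proposition}\label{prop:log}
Let $\ell\geq2$ and $G=\begin{bmatrix}x^\ell&x^{\ell-1}y&\cdots&y^\ell\end{bmatrix}^T$. Then $\tau\leq2\ell$ and $\sigma=\ell$, but
\[ \ord_0^{\rm R}(G)\geq\ord_0^{\rm FM}(G)\geq(\ell+1)\left(1+\frac12+\dots+\frac1\ell\right)-1 . \]
\end{proposition}
\begin{proof}
Consecutive entries of $G$ satisfy $\ell$ independent relations of degree $1$, and the first entry gives a further relation of degree $\ell$. So $\tau\leq2\ell$, and clearly $\sigma=\ell$.

Adjoining the input to the state turns a Fornasini--Marchesini realization of order $p-1$ into a realization of order $p$ with $A(0)$ invertible. Use the notation of the proof of Theorem \ref{thm:main}. Here $r=\ell+1$, since $G$ has no constant left relation. The matrix $\Pi(0)$ has full row rank $q=p-r$. Solving $\Pi v=0$ for $q$ suitable coordinates of $v$, we find $b^{(1)},\dots,b^{(r)}\in\FR_\m^p$ such that every polynomial null vector has the form $v=\sum_ic_ib^{(i)}$, where the $c_i$ are the other $r$ coordinates of $v$.

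Let $1\leq k<\ell$ and $v\in\mathcal P_{k-1}$. As in \eqref{eq:relation}, we get a relation $aG=b$ of degree less than $\ell$ with $aC=v^TA$. Comparing the terms of degree $\ell$ gives $a(0)=0$, and hence $v(0)=0$. Thus all the $c_i$ lie in $\m$, and $\theta_k(\mathcal P_{k-1}^k)\subseteq\sum_ib^{(i)}\m\Omega_k$. By \eqref{eq:omega},
\[ e_k\leq r\left(\frac{k(k+1)}2-k\right). \]
Now \eqref{eq:telescope} gives $q\geq r\sum_{k=1}^{\ell-1}\frac1{k+1}$, and the statement follows from $p=q+r$.
\end{proof}

\subsection{The complexity of the exact order}\label{sec:hard}

In this section $\F$ is an arbitrary field. We first show that realizations of least order can detect invariant complements.

Let $X,Y$ be commuting matrices acting on $V=\F^\nu$, and let $H\subseteq V$ be a subspace. Let $\iota:H\to V$ and $\pi:V\to V/H$ be the inclusion and the projection, written as matrices. Define
\[ \widetilde A=\begin{bmatrix}0&0&0\\yI-Y&X&0\\0&I&0\end{bmatrix},\qquad
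\widetilde B=I\oplus(yI-Y)\iota\oplus I,\qquad \widetilde C=I\oplus\pi\oplus I, \]
where $I=I_\nu$, and put
\begin{equation}\label{eq:gadget}
G=\widetilde C(xI_{3\nu}-\widetilde A)^{-1}\widetilde B .
\end{equation}
This is not a realization in the sense of Definition \ref{def:realization}, because $\widetilde B$ depends on $y$.

\begin{proposition}\label{prop:complement}
The matrix \eqref{eq:gadget} satisfies $\ord(G)\geq3\nu$. Equality holds if and only if $V=W\oplus H$ for a subspace $W$ invariant under both $X$ and $Y$.
\end{proposition}
\begin{proof}
Over $\F(y)$, the first and third blocks of the state are directly controlled and directly observed. The second block is controlled through the invertible matrix $yI-Y$ and observed through the block $I$ of $\widetilde A$. So the triple $\widetilde A,\widetilde B,\widetilde C$ is controllable and observable, and Theorem \ref{thm:kalman} gives $\ord(G)\geq3\nu$.

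We claim that equality holds if and only if there is an invertible $T\in\F(y)^{\nu\times\nu}$ such that, with $U=T^{-1}(yI-Y)$,
\begin{equation}\label{eq:T}
T,\ U,\ T^{-1}XT\ \text{ are polynomial of degree at most }1,\qquad \pi T,\ U\iota\ \text{ are constant}.
\end{equation}
Indeed, for $\Theta=I\oplus T\oplus I$ we have
\begin{equation}\label{eq:conjugate}
\Theta^{-1}\widetilde A\Theta=\begin{bmatrix}0&0&0\\U&T^{-1}XT&0\\0&T&0\end{bmatrix},\quad
\Theta^{-1}\widetilde B=I\oplus U\iota\oplus I,\quad \widetilde C\Theta=I\oplus\pi T\oplus I .
\end{equation}
So \eqref{eq:T} gives a realization of order $3\nu$.

Conversely, take a realization of order $3\nu$. By Theorem \ref{thm:kalman}, $\det(A)$ has degree $3\nu$ in $x$, so the coefficient of $x$ in $A$ is invertible. We may thus assume $A=xI_{3\nu}-A'(y)$. Then $D=0$, since $G$ is strictly proper in $x$. Let $\Theta$ be given by Theorem \ref{thm:kalman}.

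Partition $B$ into block columns $B_1,B_2,B_3$ and $C$ into block rows $C_1,C_2,C_3$. From $CB=\widetilde C\widetilde B$ we get $C_1B_1=C_3B_3=I$ and $C_1B_3=C_3B_1=0$. Take as a new constant basis of the state space the columns of $B_1$, a basis of $\ker C_1\cap\ker C_3$, and the columns of $B_3$. Then $B_1,B_3$ are the outer block columns, and $C_1,C_3$ the outer block rows, of $I_{3\nu}$. The equations $\Theta B=\widetilde B$ and $C=\widetilde C\Theta$ now force $\Theta=I\oplus T\oplus I$ for some $T$. By \eqref{eq:conjugate}, this $T$ satisfies \eqref{eq:T}, and the claim is proved.

\medskip
Suppose that an invariant complement $W$ exists. In a basis adapted to $W\oplus H$, both $X$ and $Y$ are block upper triangular, and their blocks $X_{22},Y_{22}$ commute. Then \eqref{eq:T} holds with
\[ T=\begin{bmatrix}I&0\\0&yI-Y_{22}\end{bmatrix},\quad
U=\begin{bmatrix}yI-Y_{11}&-Y_{12}\\0&I\end{bmatrix},\quad
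T^{-1}XT=\begin{bmatrix}X_{11}&X_{12}(yI-Y_{22})\\0&X_{22}\end{bmatrix}. \]

Suppose finally that $T$ satisfies \eqref{eq:T}. Define $\ev:V[y]\to V$ by $\ev(\sum y^kv_k)=\sum Y^kv_k$, and put $W=\ev(TV[y])$. This subspace is invariant under $Y$. It is also invariant under $X$, because $X$ commutes with $Y$ and $T^{-1}XT$ is polynomial. The kernel of $\ev$ is $(yI-Y)V[y]=TUV[y]$, which lies in $TV[y]$. Therefore $\ev^{-1}(W)=TV[y]$ and $\dim V/W=\deg\det T$. Since $\pi T$ is constant, the coefficient of $y$ in $T$ has its image in $H$. Hence $\dim V/W\leq\dim H$.

It remains to show that $W\cap H=0$. If $h\in W\cap H$, then $h\in TV[y]$, so $T^{-1}h$ is polynomial. On the other hand,
\[ T^{-1}h=U(yI-Y)^{-1}h=\frac1y\left(Uh+U(yI-Y)^{-1}Yh\right). \]
Here $Uh$ is constant and $U(yI-Y)^{-1}$ is proper. So $T^{-1}h$ is strictly proper as well as polynomial, and $h=0$.
\end{proof}

Invariant complements can in turn encode arbitrary equations. Consider a system
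\begin{equation}\label{eq:equations}
\sum_{i,j=0}^kc^{(l)}_{ij}z_iz_j=0\quad(l=1,\dots,\ell),\qquad z_0=1,
\end{equation}
with coefficients in $\F$ and unknowns $z_1,\dots,z_k$, where $k\geq1$. The unknowns are not assumed to commute.

\begin{lemma}\label{lem:encode}
From \eqref{eq:equations} one can construct, in polynomial time, commuting nilpotent matrices $X,Y$ on a space $V$ and a subspace $H\subseteq V$ with the following property. For every $d\geq1$, the subspace $H\otimes\F^d$ has a complement invariant under $X\otimes I_d$ and $Y\otimes I_d$ if and only if \eqref{eq:equations} has a solution in $\F^{d\times d}$.
\end{lemma}
\begin{proof}
Let $\mathcal U$ be the space of matrices $Z=(Z_{ij})_{i,j=0}^k$ over $\F$ such that $Z_{0i}=Z_{i0}$ for all $i$ and $\sum c^{(l)}_{ij}Z_{ij}=0$ for all $l$. Let $\mathcal U_0\subseteq\mathcal U$ be defined by $Z_{00}=0$. If $\mathcal U_0=\mathcal U$, then a linear combination of the equations reads $1=0$. In that case we replace the system by the unsolvable system $z_1=0$, $z_1z_2=1$. So we may assume $\mathcal U_0\neq\mathcal U$.

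Let $\FR_a$ denote the space of forms of degree $a$. Index the coordinates of $\F^{k+1}$ by $0,\dots,k$, and put
\[ V=\bigoplus_{a=0}^{k-1}(\FR_a\otimes\mathcal U)\ \oplus\ \F^{k+1},\qquad
H=\bigoplus_{a=0}^{k-1}(\FR_a\otimes\mathcal U_0)\ \oplus\ \{v\in\F^{k+1}\mid v_0=0\}. \]
Let $X$ and $Y$ act as multiplication by $x$ and $y$, with two conventions. A product $x^{k-i}y^i\otimes Z$ of degree $k$ is replaced by column $i$ of $Z$, and the summand $\F^{k+1}$ is sent to zero. Then $X,Y$ commute and are nilpotent.

Given a solution in $\F^{d\times d}$ and $c\in\F^d$, put $Z(c)=(z_iz_jc)_{i,j}\in\mathcal U\otimes\F^d$. Let $W$ be spanned by the spaces $\FR_a\otimes Z(c)$ with $a<k$ and the vectors $(z_jc)_{j=0}^k$, for all $c$. Column $i$ of $Z(c)$ is $(z_j(z_ic))_j$, so $W$ is invariant. Since $z_0=I$, it is a complement of $H\otimes\F^d$ in every degree.

Conversely, let $W$ be an invariant complement. Consider the map $V\otimes\F^d\to\F^d$ that extracts the $(0,0)$ entry of the component of degree zero. It is onto and vanishes on $H\otimes\F^d$, so its restriction to $W$ has a linear right inverse $c\mapsto w(c)$. Write the component of degree zero of $w(c)$ as $(Z_{ij}c)_{i,j}$. The matrices $Z_{ij}\in\F^{d\times d}$ satisfy the linear equations that define $\mathcal U$, and $Z_{00}=I$.

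Applying $X^{k-i}Y^i\otimes I_d$ to $w(c)$ kills all its components of positive degree. Hence $(Z_{ji}c)_j\in W$ for all $i$ and $c$. It follows that $(Z_{ji}c-Z_{j0}Z_{0i}c)_j\in W$. The zeroth entry of this vector vanishes, so it also lies in $H\otimes\F^d$ and must be zero. Thus $Z_{ji}=Z_{j0}Z_{0i}$, and the matrices $z_i=Z_{0i}=Z_{i0}$ solve \eqref{eq:equations}.
\end{proof}

In the complexity statements below, the input coefficients lie in the prime field of $\F$, and realizations and solutions are sought over $\F$.

\begin{theorem}\label{thm:hard}
Let $\F$ be any field.
\begin{enumerate}
\item From \eqref{eq:equations} one can construct, in polynomial time, a bivariate rational matrix $G$ and an integer $p$ with the following property. For every $d\geq1$, the direct sum of $d$ copies of $G$ has least order at least $dp$, with equality if and only if \eqref{eq:equations} has a solution in $\F^{d\times d}$.
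\item Deciding whether $\ord(G)\leq p$ is polynomial-time equivalent to deciding whether a system of polynomial equations has a solution over $\F$. In particular it is NP-hard, and for $\F=\mathbb R$ it is complete for the existential theory of the reals.
\item Solvability of polynomial systems over $\F$ also reduces to deciding whether $\ord_0^{\rm FM}(G)\leq p$.
\end{enumerate}
\end{theorem}
\begin{proof}
For item 1, take $X,Y,H$ from Lemma \ref{lem:encode}, define $G$ by \eqref{eq:gadget}, and put $p=3\dim V$. Since $X$ is nilpotent, $G$ is a polynomial matrix in $x^{-1}$ and $y$ that can be written down in polynomial time. Applying \eqref{eq:gadget} to $X\otimes I_d$, $Y\otimes I_d$ and $H\otimes\F^d$ gives the direct sum of $d$ copies of $G$, up to permutations. We conclude by Proposition \ref{prop:complement}.

For item 2, every polynomial system can be made quadratic by introducing unknowns for partial products. So item 1 with $d=1$ gives one reduction. Boolean satisfiability is a special case, through the equations $z^2=z$.

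For the other reduction, write $G=N/g$ with $N$ and $g$ polynomial. Realizing each monomial of $N$ and $g$ separately shows that $\ord(G)$ is bounded by a polynomial in the input size, so we may assume the same of $p$. Realizations can be padded to any larger order. Thus $\ord(G)\leq p$ if and only if there are $A,B,C,D$ of the shape in Definition \ref{def:realization}, a matrix $\Xi$ and a nonzero polynomial $\delta$, the last two of degree at most $p$, such that
\[ A\Xi=\delta I_p,\qquad g(\delta D+C\Xi B)=\delta N . \]
These are polynomially many equations of bounded degree in the unknown coefficients. The condition $\delta\neq0$ is expressed by requiring some linear combination of its coefficients to equal $1$.

For item 3, let $G,p$ be as in item 1, and put $\widehat G=\begin{bmatrix}G&yG\end{bmatrix}$ and $z=(1,0)$. We show that $\ord_z^{\rm FM}(\widehat G)\leq p$ if and only if $\ord(G)=p$; a translation then moves $z$ to the origin. If $\ord(G)=p$, the realization \eqref{eq:conjugate} has $\det(A)=x^p$, and we apply item 2 of Lemma \ref{lem:models}.

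Conversely, suppose that $\widehat G=D+CA^{-1}B$ with $C,D$ constant, $A$ of size at most $p$, and $A,B$ of degree at most $1$. As in Proposition \ref{prop:complement}, we may assume $A=xI_p-A'(y)$. Let $B_1$ be the coefficient of $x$ in $B$. Then $B'=B-AB_1$ depends only on $y$ and has degree at most $1$, and $\widehat G=CA^{-1}B'$ by strict properness. Theorem \ref{thm:kalman} gives $B'=\begin{bmatrix}\Theta^{-1}\widetilde B&y\Theta^{-1}\widetilde B\end{bmatrix}$. Hence $\Theta^{-1}\widetilde B$ is constant, and $G=CA^{-1}\Theta^{-1}\widetilde B$ is a realization of order $p$.
\end{proof}

\begin{example}
The system $z_1^2=z_2^2=0$, $z_1z_2+z_2z_1=1$ has no scalar solution. It is solved by $z_1=\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]$ and $z_2=z_1^T$. The corresponding matrix $G$ therefore satisfies $\ord(G\oplus G)<2\ord(G)$. Likewise, $z_1^2+1=0$ gives a matrix whose least order is smaller over $\C$ than over $\mathbb R$. So neither constant in Corollary \ref{cor:sums} can be replaced by $1$.
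\end{example}

\begin{remark}
Three questions remain open. First, we have not optimized the ratio $18$, and Theorem \ref{thm:hard} does not exclude an approximation scheme. Second, Proposition \ref{prop:construction} needs a point of $\F^2$ where both denominators are nonsingular, and so it does not cover small finite fields. Third, Proposition \ref{prop:log} shows that causality at a prescribed point can cost a logarithmic factor. We do not know whether it can cost more.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGP} A. C. Antoulas, I. V. Gosea and C. Poussot-Vassal, On the Loewner framework, the Kolmogorov superposition theorem, and the curse of dimensionality, arXiv:2405.00495.

\bibitem{BGKV} H. Bart, I. Gohberg, M. A. Kaashoek and P. Van Dooren, Factorizations of transfer functions, \emph{SIAM J. Control Optim.} 18 (1980), 675--696.

\bibitem{BDDHP} A. Boralevi, J. van Doornmalen, J. Draisma, M. E. Hochstenbach and B. Plestenjak, Uniform determinantal representations, \emph{SIAM J. Appl. Algebra Geom.} 1 (2017), 415--441.

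\bibitem{BFS} J. F. Buss, G. S. Frandsen and J. O. Shallit, The computational complexity of some problems of linear algebra, \emph{J. Comput. System Sci.} 58 (1999), 572--596.

\bibitem{Cheng} H. Cheng et al., Realization of multidimensional systems in Fornasini--Marchesini state-space model, \emph{Multidimens. Syst. Signal Process.} 22 (2011), 319--333.

\bibitem{CNPP} J.-J. Climent, D. Napp, C. Perea and R. Pinto, Maximum distance separable 2D convolutional codes, \emph{IEEE Trans. Inform. Theory} 62 (2016), 669--680.

\bibitem{DNZ} F. M. Dopico, V. Noferini and I. Zaballa, Rosenbrock's theorem on system matrices over elementary divisor domains, \emph{Linear Algebra Appl.} (2025).

\bibitem{ES} D. Eisenbud and F.-O. Schreyer, Betti numbers of graded modules and cohomology of vector bundles, \emph{J. Amer. Math. Soc.} 22 (2009), 859--888.

\bibitem{Eising} R. Eising, \emph{2-D Systems, an Algebraic Approach}, Mathematical Centre Tracts 125, Amsterdam, 1980.

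\bibitem{FM} E. Fornasini and G. Marchesini, Doubly-indexed dynamical systems: state-space models and structural properties, \emph{Math. Systems Theory} 12 (1978), 59--72.

\bibitem{Forney} G. D. Forney, Minimal bases of rational vector spaces, with applications to multivariable linear systems, \emph{SIAM J. Control} 13 (1975), 493--520.

\bibitem{GP} E. N. Gilbert and H. O. Pollak, Steiner minimal trees, \emph{SIAM J. Appl. Math.} 16 (1968), 1--29.

\bibitem{Kalman} R. E. Kalman, Mathematical description of linear dynamical systems, \emph{J. SIAM Control Ser. A} 1 (1963), 152--192.

\bibitem{KLMK} S.-Y. Kung, B. C. L\'evy, M. Morf and T. Kailath, New results in 2-D systems theory, Part II, \emph{Proc. IEEE} 65 (1977), 945--961.

\bibitem{Liu} Z. Liu, The complexity of minimal positive realization, arXiv:2610.27962.

\bibitem{Lomadze} V. Lomadze, The predictable degree property, column reducedness, and minimality in multidimensional convolutional coding, arXiv:1404.5043.

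\bibitem{Noferini} V. Noferini, Rosenbrock's Theorem characterizes Pr\"ufer domains, arXiv preprint, 2026.

\bibitem{RSHS} S. K. Rao, P. Sadayappan, F. K. Hwang and P. W. Shor, The rectilinear Steiner arborescence problem, \emph{Algorithmica} 7 (1992), 277--288.

\bibitem{Reineke} M. Reineke, Every projective variety is a quiver Grassmannian, \emph{Algebr. Represent. Theory} 16 (2013), 1313--1314.

\bibitem{Roesser} R. P. Roesser, A discrete state-space model for linear image processing, \emph{IEEE Trans. Automat. Control} 20 (1975), 1--10.

\bibitem{Rosenbrock} H. H. Rosenbrock, \emph{State-Space and Multivariable Theory}, Nelson, London, 1970.

\bibitem{Sontag} E. D. Sontag, On first-order equations for multidimensional filters, \emph{IEEE Trans. Acoust. Speech Signal Process.} 26 (1978), 480--482.

\bibitem{Zhao} D. Zhao, \emph{Exact Order Reduction for State-Space Models of Multidimensional Systems}, doctoral thesis, Akita Prefectural University, 2019.

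\end{thebibliography}

\end{document}
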